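\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{discussion}[theorem]{Discussion}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\SO}{\mathcal O}
\newcommand{\SE}{\mathcal E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rees}{Rees}

\begin{document}

\title[Regular blowups that do not factor]{Regular blowups that do not factor \\ into blow-downs and flops}
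\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(R,\m)$ be a regular local ring of dimension three. A regular blowup of a finitely supported ideal of $R$ is known to be a composite of blowups of points. Koll\'ar asked whether every birational morphism of smooth projective threefolds is at least a composite of smooth blow-downs and flops. We show that the answer is no, and that it remains no if one allows all isomorphisms in codimension one and all contractions of a bounded number of divisors. For each $n\ge 3$ we construct an ideal $I$ of $R$ with regular blowup and $3n+1$ Rees valuation rings, such that a regular complete model whose exceptional divisors form a proper subset of $\Rees I$ has at most $2n+3$ of them. This holds in every characteristic. Over the complex numbers we also give two regular blowups that admit no flop and no smooth blow-down. One has only three exceptional divisors, and the other is the blowup of an $\m$-primary ideal.
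\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $(R,\m)$ be a regular local ring. We use models in the sense of Zariski and Samuel \cite[Ch.~VI, \S17]{ZS}. Thus a \emph{complete model} over $R$ is the set of local rings of an integral scheme that is proper and birational over $\Spec R$. Each valuation ring between $R$ and its field of fractions dominates exactly one ring on a complete model.

If $\dim R=2$, then by results of Zariski and Abhyankar every regular complete model is obtained by successively blowing up closed points. Heinzer, Kim and Toeniskoetter \cite[Theorem~1.4]{HKT} prove the same in every dimension for a regular model that is the normalized blowup of a finitely supported ideal. For other ideals this fails in dimension three, even if regular centers of any dimension are allowed \cite{Sa,Sh}. We are concerned with the weaker forms of Zariski's theorem that might hold for all regular models.

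\begin{definition}\label{d1}
Let $M$ be a normal complete model over $R$. An \emph{exceptional divisor} of $M$ is a one-dimensional local ring on $M$ that is not a localization of $R$. We write $\SE(M)$ for the set of these rings. If $M=\Proj\overline{R[It]}$ and $I$ has height at least two, then $\SE(M)$ is the set $\Rees I$ of Rees valuation rings of $I$.

A \emph{smooth blow-down} is a morphism $M\to M'$ of regular schemes that is the blowup of an irreducible regular closed subscheme of codimension at least two. It removes exactly one element from $\SE(M)$. An isomorphism in codimension one, such as a flop, leaves $\SE(M)$ unchanged.
\end{definition}

\begin{question}[{Koll\'ar \cite[Question~4]{K2}; see \cite[\S1]{X}}]\label{q1}
Is every birational morphism of smooth projective complex threefolds a composite of smooth blow-downs and flops?
\end{question}

A positive answer would allow one to remove the exceptional divisors of a regular model one at a time without leaving the class of regular models. In Section~\ref{s4} we prove that they cannot even be removed a bounded number at a time.

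\begin{theorem}\label{main}
Let $R$ be a regular local ring of dimension $3$ and let $n\ge3$. There exists an ideal $I$ of $R$ of height two with the following properties.
\begin{enumerate}
\item The model $\Proj R[It]$ is regular, and $\Rees I$ has $3n+1$ elements.
\item If $M$ is a regular complete model over $R$ with $\SE(M)\subsetneq\Rees I$, then $\SE(M)$ has at most $2n+3$ elements.
\end{enumerate}
\end{theorem}

There is no hypothesis on the characteristic or the residue field of $R$, and $M$ need not be projective. Recall that a birational map \emph{extracts} a divisor if its inverse contracts one.

\begin{corollary}\label{global}
Fix an algebraically closed field and integers $d\ge3$ and $N\ge1$. There exists a birational morphism $X\to Y$ of smooth projective varieties of dimension $d$ with the following property. If
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_r=Y$$
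is a factorization through smooth complete varieties in which no step extracts a divisor, then some step contracts at least $N$ divisors.
\end{corollary}

Taking $d=3$ and $N=2$ gives a negative answer to Question~\ref{q1}. In Sections~\ref{s5} and~\ref{s6} we give small counterexamples in which not even a first step is possible.

\begin{theorem}\label{small}
Let $(R,\m)$ be the local ring of a closed point on a smooth complex threefold. There exist
\begin{enumerate}
\item an ideal of $R$ with three Rees valuation rings, and
\item an $\m$-primary ideal of $R$ with six Rees valuation rings,
\end{enumerate}
whose blowups are regular and admit neither a flop nor a smooth blow-down over $R$. Question~\ref{q1} has a negative answer for a morphism with three exceptional divisors, and also for a morphism that is an isomorphism over the complement of one point.
\end{theorem}

Thus in the theorem of \cite{HKT} one cannot replace ``finitely supported'' by ``$\m$-primary'', even if flops and blowups of regular curves are allowed in the conclusion.

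\begin{remark}\label{history}
Several positive results are known. Danilov \cite{Da} factors projective birational morphisms of smooth varieties whose fibers have dimension at most one. Xie \cite{X} answers Question~\ref{q1} affirmatively for toric morphisms, and reports that C.~Jiang has settled the case of two exceptional divisors. So the number three in Theorem~\ref{small} is the smallest possible.

The weak factorization theorem \cite{AKMW} holds in characteristic zero, but its steps may extract divisors. Building on work of J.~A.~Chen and Hacon \cite{CH}, H.-K.~Chen \cite{C} factors birational morphisms of smooth projective threefolds into smooth blow-downs and maps between resolutions of the two sides of a flop of singular threefolds. Corollary~\ref{global} shows that the latter maps cannot in general be replaced by isomorphisms in codimension one.

Our starting point is the symbolic blowup $W$ of a space curve of multiplicity three, and the facts about $W$ in Section~\ref{s2} are essentially known. The finite generation of such symbolic algebras, and the length count by which we prove it, go back to Huneke \cite{H}. The equations of $W$ and its point of index two appear, in the case $a=1$ below, in work of Prokhorov and Reid \cite{PR} and Ducat \cite[\S3.1]{Du}. We include proofs because we need these facts over an arbitrary regular local ring.
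\end{remark}

\begin{discussion}\label{outline}
The model $W$ has one exceptional divisor $E$, and its closed fiber is a line through two singular points. We resolve these points by two long chains of monomial valuations that run in different directions. If a regular model $M$ uses only these valuations and omits $E$, then it cannot contain both chains. If $M$ contains $E$, then we locate the centers on $M$ of a row of auxiliary monomial valuations. None of these centers can be a singular point of a symbolic blowup, and this forces every member of both chains to lie on $M$.
\end{discussion}

\section{The symbolic blowup of a curve of multiplicity three}\label{s2}

From now on $(R,\m)$ is a regular local ring of dimension $3$ with residue field $k$, and $\m=(u,x,y)R$. Lemma~\ref{reg} is our test for regularity.

\begin{lemma}\label{reg}
Let $D$ be a finitely generated birational extension of $R$ and let $\q$ be a prime of $D$ containing $\m$. Let $J$ be an ideal of $D_\q$ that contains $\m$ and is generated by $r$ nonunits. If $D_\q/J$ is a localization of a $k$-algebra generated by $3-r$ elements, then $D_\q$ is regular.
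\end{lemma}

\begin{proof}
Let $t$ be the transcendence degree over $k$ of the residue field of $D_\q$. The dimension formula \cite[Theorem~15.6]{M} gives $\dim D_\q=3-t$. The maximal ideal of $D_\q/J$ is generated by $3-r-t$ elements, so that of $D_\q$ is generated by $3-t$ elements.
\end{proof}

For a pair $\sigma=(p,q)$ of positive rational numbers, $v_\sigma$ denotes the monomial valuation with values $1,p,q$ on $u,x,y$. Its associated graded ring on $R$ is the polynomial ring over $k$ in the initial forms of $u,x,y$. If $p$ and $q$ are integers, put
$$R_\sigma:=R[x/u^p,\,y/u^q],\qquad V_\sigma:=(R_\sigma)_{(u)}.$$
Then $R_\sigma/uR_\sigma$ is a polynomial ring in two variables over $k$, the ring $R_\sigma$ is regular, and $V_\sigma$ is the valuation ring of $v_\sigma$. It is the only valuation ring dominating $R$ in which $x/u^p$ and $y/u^q$ have algebraically independent residues over $k$. We also put $R_{(0,0)}:=R$ and $V_{(0,0)}:=R_{(u)}$.

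\begin{setting}\label{set}
Let $a\ge0$ and $b\ge1$ be integers with $b$ not divisible by $3$. We call $(a,b)$ the \emph{type} of the following data:
\begin{gather*}
f_1:=x^2-u^ay,\qquad f_2:=xy-u^{2a+b},\qquad f_3:=y^2-u^{a+b}x,\\
g:=y^3+u^bx^3-3u^{a+b}xy+u^{3a+2b},\qquad \p:=(f_1,f_2,f_3)R .
\end{gather*}
Expanding both sides, one checks that
\begin{align}
u^af_3&=xf_2-yf_1,\label{e1}\\
u^ag&=f_2^2-f_1f_3,\label{e2}\\
xg&=f_2f_3+u^bf_1^2,\label{e3}\\
yg&=f_3^2+u^bf_1f_2.\label{e4}
\end{align}
\end{setting}

\begin{lemma}\label{symb}
The ideal $\p$ is a prime of height two, and for each $m\ge1$ we have
$$\p^{(m)}=\sum_{0\le 2l\le m}g^l\p^{m-2l}.$$
\end{lemma}

\begin{proof}
The ring $O:=R[t]/(t^3-u,\,x-t^{3a+b},\,y-t^{3a+2b})$ is a DVR with uniformizer $t$ and residue field $k$. The kernel $\p_0$ of $R\to O$ is a prime of height two that contains $\p$. Since $3$ does not divide $b$, the ring $O$ is finite and birational over $R/\p_0$. Hence $R/(\p_0,u)$ has length $3$, as does $R/(\p,u)$. It follows that $\p_0=\p+u\p_0$, and $\p_0=\p$ by Nakayama's lemma.

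Let $J_m$ be the sum in the statement. By \eqref{e2} we have $g\in\p^{(2)}$, so $J_m\subseteq\p^{(m)}$. If $a=0$, then $\p=(f_1,f_2)$ by \eqref{e1}, and $\p^{(m)}=\p^m$.

Assume $a\ge1$. Modulo $u$, the ideal $J_m$ is $\sum_l y^{3l}(x,y)^{2m-4l}$. For each $l$ with $2l<m$, exactly $6(m-2l)-3$ monomials $x^iy^j$ with $3l\le j\le 3l+2$ lie outside this ideal, and all other monomials lie in it. Summing over $l$, we see that $R/(J_m,u)$ has length $3\binom{m+1}2$. The ring $R/\p^{(m)}$ is Cohen--Macaulay of dimension one, so by the associativity formula \cite[Theorem~14.7]{M} the length of $R/(\p^{(m)},u)$ is also $3\binom{m+1}{2}$. Hence $\p^{(m)}=J_m+u\p^{(m)}$, and Nakayama's lemma applies again.
\end{proof}

Let $E$ be the order valuation ring of $R_\p$. Let $W:=\Proj\bigoplus_m\p^{(m)}$, which by Lemma~\ref{symb} is the blowup of $\p^{(2)}$. Put
$$z:=f_2/f_1,\qquad \gamma:=g/f_1^2,\qquad \xi:=x+u^az .$$
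Equation \eqref{e2} gives $f_3/f_1=z^2-u^a\gamma$. Then \eqref{e1} and \eqref{e3} give
\begin{equation}\label{e5}
y=\xi z-2u^az^2+u^{2a}\gamma,\qquad \xi\gamma=z^3+u^b .
\end{equation}
In particular, $z$ is integral over $R[\gamma]$. By \eqref{e2} and \eqref{e4}, the model $W$ is covered by the two affine charts
$$A:=R[z,\gamma],\qquad B:=R[\,f_if_j/g\mid 1\le i,j\le3\,].$$

\begin{lemma}\label{W}
Assume Setting~\ref{set}.
\begin{enumerate}
\item The ideal $P:=(\m,z,\gamma)A$ is maximal, and $A_P\cong T/(\xi\gamma-z^3-u^b)$, where $T$ is a regular local ring of dimension $4$ with regular parameters $u,\xi,z,\gamma$. Thus $A_P$ is not regular if $b\ge2$.
\item Let $a\ge1$. The reduced closed fiber $C$ of $W$ is $\PP^1_k$ with coordinate $\gamma$. The point $\gamma=0$ is $P$, and the point $\gamma=\infty$ is the maximal ideal $Q$ of $B$ generated by $u$ and the $f_if_j/g$. The model $W$ is regular away from $P$ and $Q$. The only one-dimensional ring on $W$ that is not a localization of $R$ is $E$.
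\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ the valuation $v_{(\varepsilon,3\varepsilon)}$ is positive on $z$ and $\gamma$. So $P$ is a proper ideal, and $\dim A_P=3$ by the dimension formula. Regard $z$ and $\gamma$ for the moment as variables, and let $T$ be the quotient of $R[z,\gamma]_{(\m,z,\gamma)}$ by the first relation in \eqref{e5}. Then $T$ is regular with the stated parameters, and it maps onto $A_P$. The kernel is a prime of height one that contains $\xi\gamma-z^3-u^b$. This element is irreducible, since for the weights $4,1,1,2$ on $u,\xi,z,\gamma$ its initial form is $\xi\gamma-z^3$. This proves item~1.

Let $a\ge1$. By \eqref{e5}, the element $z$ is nilpotent modulo $\m A$. By \eqref{e4} and \eqref{e2}, each $f_if_j/g$ other than $f_1^2/g=1/\gamma$ is nilpotent modulo $\m B$. So $\gamma$ embeds $C$ in $\PP^1_k$. The fiber of $W$ over $\p$ has dimension one, so $\dim C\ge1$ and $C=\PP^1_k$. Equations \eqref{e3} and \eqref{e4} show that $x$ and $y$ are not needed to generate $Q$.

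At a point of $C$ other than $P$ and $Q$ the element $\gamma$ is a unit. There \eqref{e5} gives $\m\subseteq(u,z)$, and Lemma~\ref{reg} applies with $J=(u,z)$. All local rings of $W$ along $C$ have dimension at least two. Away from $C$, the model $W$ is the blowup of the regular subscheme defined by $\p$. This proves item~2.
\end{proof}

The data of Setting~\ref{set} reproduce themselves on the rings $R_\sigma$.

\begin{discussion}\label{transform}
Let $\sigma=(p,q)$ be $(0,0)$ or a pair of positive integers. Put
$$a_\sigma:=a-2p+q,\qquad b_\sigma:=b+3p-3q,\qquad \lambda(\sigma):=4p-3q,$$
and assume that $a_\sigma\ge0$ and $b_\sigma\ge1$. Let $x':=x/u^p$ and $y':=y/u^q$, and let $R'_\sigma$ be the localization of $R_\sigma$ at $(u,x',y')$. Denote by primes the data of type $(a_\sigma,b_\sigma)$ formed from the parameters $u,x',y'$ of $R'_\sigma$. Substitution gives the following.
\begin{enumerate}
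\item We have $f_1=u^{2p}f_1'$, $f_2=u^{p+q}f_2'$, $f_3=u^{2q}f_3'$ and $g=u^{3q}g'$. Hence $\gamma'=u^{\lambda(\sigma)}\gamma$.
\item The localization of $R'_\sigma$ at $\p'$ is $R_\p$, so $E'=E$.
\item The only prime of $R_\sigma$ that contains $u,f_1',f_2',f_3'$ is $(u,x',y')$.
\end{enumerate}
\end{discussion}

\section{Regular models that dominate the symbolic blowup}\label{s3}

We resolve the points $Q$ and $P$ separately and record the divisors that appear. All centers lie in the closed fiber.

\begin{lemma}\label{resQ}
Let $a\ge1$. The point $Q$ is resolved by $a$ successive blowups of closed points. The new exceptional divisors are $V_{(j,j)}$ for $1\le j\le a$. If $a=1$, then $Q$ extends to the ideal of the prime divisor $V_{(1,1)}$.
\end{lemma}

\begin{proof}
Put $\delta_i:=f_i^2/g$. The chart $B_i:=B[Q/\delta_i]$ of the blowup of $Q$ is generated over $R$ by $\delta_i$, the element $\mu:=u/\delta_i$, and the two ratios $f_j/f_i$ with $j\ne i$. We have $\m\subseteq QB_i=\delta_iB_i$, and \eqref{e2} reads
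$$u^{a-1}\mu=(f_2^2-f_1f_3)/f_i^2 .$$
Assume that $i\ne2$ or that $a=1$. Then this equation eliminates one generator, so $B_i/\delta_iB_i$ is generated over $k$ by two elements. By Lemma~\ref{reg}, the ring $B_i$ is regular at each prime over $Q$.

The valuation $v_{(1,1)}$ has value $2$ on each $f_j$ and value $3$ on $g$. So $V_{(1,1)}$ contains $B_i$, with $\delta_i$ a nonunit and $\mu$ a unit. The local ring of $B_i$ dominated by $V_{(1,1)}$ contains $x/u$ and $y/u$, and hence equals $V_{(1,1)}$. Therefore $B_i/\delta_iB_i$ is a polynomial ring in two variables, and $V_{(1,1)}$ is the only divisor of $B_i$ over $Q$.

The ideal $Q$ is integral over $(u,\delta_1,\delta_2,\delta_3)$, and $u^a=\delta_2-f_1f_3/g$. If $a=1$, it follows that $B_1,B_2,B_3$ cover the blowup, and we are done.

If $a\ge2$, then $B_1$, $B_3$ and $B[Q/u]$ cover the blowup. By \eqref{e3} and \eqref{e4}, the last ring contains $x/u$ and $y/u$. So in the notation of Discussion~\ref{transform}, with $\sigma=(1,1)$, it is $R_\sigma[f_i'f_j'/g']$. Consider one of its local rings in which $u$ is a nonunit. If some $f_i'$ is a unit there, then the local ring contains $1/g'$ and is a localization of $R_\sigma$. Otherwise it is a local ring on the closed fiber of the chart $B'$ of type $(a-1,b)$. By Lemma~\ref{W}, the only possible singular point over $Q$ is therefore $Q'$, and the only divisor over $Q$ is $V_{(1,1)}$. The lemma follows by induction on $a$.
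\end{proof}

\begin{lemma}\label{resP}
Assume Setting~\ref{set}.
\begin{enumerate}
\item If $a\ge2$ and $b=3n+1$, then $P$ is resolved by a sequence of blowups whose new exceptional divisors are $V_{(j,2j)}$ and $V_{(j+1,2j+1)}$ for $1\le j\le n$.
\item If $(a,b)=(1,2)$, then the blowup of $P$ is regular over $P$. Its fiber over $P$ is the quadric cone $\xi\gamma=u^2$ in $\PP^3_k$, and the corresponding divisor is $V_{(1,2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\ge4$ and blow up the closed point of the hypersurface $\xi\gamma=z^3+u^b$. The fiber is the union $\xi\gamma=0$ of two planes in $\PP^3_k$. We mark the ratios in each chart by bars. In the charts of $\xi$, $z$ and $u$ the equations are
$$\bar\gamma=\xi(\bar z^3+\xi^{b-3}\bar u^b),\qquad \bar\xi\bar\gamma=z(1+z^{b-3}\bar u^b),\qquad \bar\xi\bar\gamma=u(\bar z^3+u^{b-3}),$$
and the chart of $\gamma$ is symmetric to that of $\xi$. So the only singular point on the fiber is the origin of the chart of $u$.

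Next blow up the plane $\gamma=0$. This is an isomorphism away from the singular point, where the plane has ideal $(u,\bar\gamma)$. The two charts have equations
$$\bar\xi=(u/\bar\gamma)(\bar z^3+u^{b-3}),\qquad \bar\xi\,(\bar\gamma/u)=\bar z^3+u^{b-3}.$$
The fiber over the singular point is a line, so no divisor is added. The first chart is regular along this line. The remaining point of the line is a hypersurface of the original form, with parameters $u,\ \xi/u,\ z/u,\ \gamma/u^2$ and with $b-3$ in place of $b$. After $n$ such rounds the exponent is $1$, and the model is regular.

In round $j$ we have $\bar\xi=\xi/u^j$, $\bar z=z/u^j$ and $\bar\gamma=\gamma/u^{2j-1}$, and $u$ is a uniformizer along both planes. We use $x=\xi-u^az$, the first equation of \eqref{e5}, and $a\ge2$. The plane $\bar\gamma=0$ has function field $k(\bar\xi,\bar z)$, and on it
$$x/u^j\equiv\bar\xi,\qquad y/u^{2j}\equiv\bar\xi\bar z .$$
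The plane $\bar\xi=0$ has function field $k(\bar\gamma,\bar z)$, and on it
$$x/u^{j+1}\equiv\bar z^3/\bar\gamma,\qquad y/u^{2j+1}\equiv\bar z^4/\bar\gamma .$$
In both cases the two residues are algebraically independent. This proves item~1.

For item~2, the fiber of the blowup is the stated cone. It is a Cartier divisor, so the blowup is regular along it except possibly at the vertex. The vertex is the origin of the chart of $z$, where the equation $\bar\xi\bar\gamma=z+\bar u^2$ is regular. In the chart of $u$ the cone has function field $k(\bar\xi,\bar z)$, with $x/u\equiv\bar\xi$ and $y/u^2\equiv\bar\xi\bar z$.
\end{proof}

A composite of blowups with centers over $\Spec R/\p$ is the blowup of one ideal that contains a power of $\p$. Lemmas~\ref{W}, \ref{resQ} and~\ref{resP} therefore give the following.

\begin{proposition}\label{exist}
For each of the types below there is an ideal $I$ with radical $\p$ such that $\Proj R[It]$ is regular and dominates $W$.
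\begin{enumerate}
\item For type $(n,3n+1)$ with $n\ge2$, the set $\Rees I$ consists of $E$ and the rings $V_{(j,j)}$, $V_{(j,2j)}$ and $V_{(j+1,2j+1)}$ with $1\le j\le n$.
\item For type $(1,2)$, we have $\Rees I=\{E,V_{(1,1)},V_{(1,2)}\}$.
\end{enumerate}
\end{proposition}

\section{Omitting one Rees valuation forces omitting many}\label{s4}

In Theorems~\ref{withE} and~\ref{withoutE} we prove item~2 of Theorem~\ref{main}. We first describe the regular local rings whose only exceptional divisor is $E$. Lemma~\ref{ufd} is a variant of the sublocalization argument in \cite[Theorem~3.2]{HKT}.

\begin{lemma}\label{ufd}
Let $D$ and $S$ be local unique factorization domains such that $S$ birationally dominates $D$.
\begin{enumerate}
\item If each localization of $S$ at a prime of height one is a localization of $D$, then $S=D$.
\item If this holds with the single exception of $S_{(e)}$, then each element of $S$ has the form $\phi/\psi$, where $\phi,\psi\in D$ and $\psi S$ is a power of $eS$.
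\end{enumerate}
\end{lemma}

\begin{proof}
Write an element of $S$ as $\phi/\psi$ with $\phi,\psi$ coprime in $D$. A prime element $\pi$ of $S$ that divides $\psi$ also divides $\phi$. So $\pi S\cap D$ has height at least two, and $S_{(\pi)}$ is not a localization of $D$. Both items follow.
\end{proof}

\begin{proposition}\label{obstruct}
Assume Setting~\ref{set}. Let $(S,\n)$ be a regular local ring that birationally dominates $R$. Assume that $E=S_{(e)}$ for a prime element $e$ of $S$, and that every other localization of $S$ at a prime of height one is a localization of $R$. Let $v$ be a valuation that dominates $S$.
\begin{enumerate}
\item If $v(\gamma)<0$, then $a=0$.
\item If $v(\gamma)\ge0$, then $S$ is a localization of $A$.
\item If $v(\gamma)>0$, then $b=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $F_i:=f_i/e$ and $G:=g/e^2$. These are elements of $S$. Applying Lemma~\ref{ufd} to $e$, we find elements of $R$ that generate two consecutive powers of $eS$. Hence $\p^{(m)}S=e^mS$ for some odd $m$. For odd $m$, Lemma~\ref{symb} gives $\p^{(m)}S\subseteq e^{m-1}\p S$. So $\p S=eS$, and some $F_i$ is a unit.

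Suppose that $F_1\in\n$. Then \eqref{e4} gives $F_3\in\n$, so $F_2$ is a unit. By \eqref{e2}, the element $u^aG$ is a unit. Hence $a=0$ and $v(\gamma)<0$.

Suppose that $F_1$ is a unit. Then $A\subseteq S$ and $v(\gamma)\ge0$. Write an element of $S$ as $\phi/\psi$ with $\phi,\psi\in R$ and $\psi S=e^mS$. Both $\phi$ and $\psi$ lie in $\p^{(m)}$, so $\phi/f_1^m$ and $\psi/f_1^m$ lie in $A$. The second of these is a unit of $S$. Hence $S$ is a localization of $A$. This proves items~1 and~2.

If $v(\gamma)>0$, then $z\in\n$ by \eqref{e5}, and so $S=A_P$. Item~3 follows from Lemma~\ref{W}.
\end{proof}

\begin{setting}\label{set2}
Fix $n\ge3$, take the type $(a,b)=(n,3n+1)$, and put $c:=2a+b=5n+1$. Let $\Lambda$ be the set of points $\sigma$ in the following table.
$$
\begin{array}{c|c|c|c|c}
\sigma & & a_\sigma & b_\sigma & \lambda(\sigma)\\ \hline
(j,j) & 0\le j\le n & n-j & 3n+1 & j\\
(j,2j) & 1\le j\le n & n & 3(n-j)+1 & -2j\\
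(j+1,2j+1) & 1\le j\le n & n-1 & 3(n-j)+1 & 1-2j
\end{array}
$$
Discussion~\ref{transform} applies to each $\sigma\in\Lambda$, and $\lambda$ is a bijection from $\Lambda$ onto the set of integers from $-2n$ to $n$.

Let $I$ be the ideal of Proposition~\ref{exist}(1), and let $M$ be a regular complete model with $\SE(M)\subseteq\Rees I$. Put
$$\Lambda_M:=\{\sigma\in\Lambda\mid V_\sigma\in M\}.$$
\end{setting}

\begin{discussion}\label{rays}
We attach three local rings to a point $\sigma\in\Lambda$. Let $\theta$ denote a positive rational number.
\begin{enumerate}
\item For $\sigma\ne(0,0)$, let $S^x_\sigma$ and $S^y_\sigma$ be the localizations of $R_\sigma$ at $(u,x')$ and at $(u,y')$. For every $\theta$, the valuation $v_{\sigma+(\theta,0)}$ dominates $S^x_\sigma$ and the valuation $v_{\sigma+(0,\theta)}$ dominates $S^y_\sigma$.
\item For $a_\sigma\ge1$, let $S^\gamma_\sigma$ be the local ring at the generic point of the closed fiber of the symbolic blowup $W'$ over $R'_\sigma$. If $a_\sigma\ge2$, $b_\sigma\ge2$ and $\theta\le1/2$, then $v_{\sigma+(3\theta,4\theta)}$ dominates $S^\gamma_\sigma$.
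\end{enumerate}
To see item~2, note that for this valuation the unique terms of least value in $f_1'$ and $g'$ are $x'^2$ and $y'^3$. So $\gamma'$ has the same residue as $y'^3/x'^4$, and this residue is transcendental over $k$. Since the valuation dominates $R'_\sigma$, Lemma~\ref{W}(2) identifies its center on $W'$.
\end{discussion}

\begin{lemma}\label{locate}
Assume Setting~\ref{set2}. Let $\tau=(r,s)$ be a pair of positive integers, and let $S$ be the ring on $M$ dominated by $V_\tau$. Then $u$ is a prime element of $S$, and $S_{(u)}=V_\sigma$ for a point $\sigma=(p,q)\in\Lambda_M$ with $p\le r$ and $q\le s$. Moreover:
\begin{enumerate}
\item If $p<r$ and $q=s$, then $S=S^x_\sigma$. If $p=r$ and $q<s$, then $S=S^y_\sigma$.
\item If $p<r$, $q<s$ and $E\notin M$, then $S=R'_\sigma$.
\item If $p<r$, $q<s$ and $E\in M$, then $S$ satisfies the hypotheses of Proposition~\ref{obstruct} over $R'_\sigma$.
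\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_\tau(u)=1$, the element $u$ is a regular parameter of $S$, and hence is prime. The one-dimensional rings on $M$ in which $u$ is a nonunit are the $V_\sigma$ with $\sigma\in\Lambda_M$. So $S_{(u)}$ is one of them. Then $u^p$ divides $x$ and $u^q$ divides $y$ in $S$. Thus $R_\sigma\subseteq S$, and $p\le r$ and $q\le s$.

Let $S_0$ be the local ring of $R_\sigma$ dominated by $S$, and so by $V_\tau$. It is $S^x_\sigma$ or $S^y_\sigma$ in the cases of item~1, and it is $R'_\sigma$ in the other two items. In a localization of $S$ at a prime of height one other than $(u)$, the element $u$ is a unit. Such a ring is therefore either $E$ or a localization of $R$. So, with the possible exception of $E$, every localization of $S$ at a prime of height one is a localization of $S_0$.

If $E$ is not a localization of $S$, then $S=S_0$ by Lemma~\ref{ufd}. If it is, then the $f_i'$ are nonunits of $S$, and $S_0=R'_\sigma$ by Discussion~\ref{transform}(3). This proves items~1 and~2.

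In item~3 we cannot have $S=R'_\sigma$. Otherwise its localization $R_\p$ would lie on $M$, and $E$ would dominate two rings on $M$. So $E$ is a localization of $S$.
\end{proof}

We now apply Lemma~\ref{locate} along the line $r+s=c$.

\begin{lemma}\label{three}
Assume Setting~\ref{set2} and that $E\in M$. For each integer $m$ with $0<m<c$, there exists $\sigma=(p,q)\in\Lambda_M$ for which one of the following holds:
\begin{enumerate}
\item[$(x)$] $q=c-m$ and $S^x_\sigma\in M$;
\item[$(y)$] $p=m$ and $S^y_\sigma\in M$;
\item[$(\gamma)$] $\lambda(\sigma)=m-b$ and $S^\gamma_\sigma\in M$.
\end{enumerate}
In each case $u$ is a prime element of the ring in question, and the localization of that ring at $(u)$ is $V_\sigma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{locate} to $\tau=(m,c-m)$. We have $c-p-q=2a_\sigma+b_\sigma>0$, so $\sigma\ne\tau$. Item~1 of that lemma gives $(x)$ or $(y)$. It remains to treat the case $p<m$ and $q<c-m$, that is,
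\begin{equation}\label{e6}
0<m-p<2a_\sigma+b_\sigma .
\end{equation}

We claim that $v_\tau(\gamma)=b-m$. If $3m<3a+b$, then the unique terms of least value in $f_1$ and $g$ are $x^2$ and $u^bx^3$. If $3m>3a+b$, they are $-u^ay$ and $y^3$. Equality cannot occur, and in both cases the claim follows. By Discussion~\ref{transform}(1),
$$v_\tau(\gamma')=b-m+\lambda(\sigma)=b_\sigma-(m-p).$$

If this number is positive, then $b_\sigma\ge2$ by \eqref{e6}, contrary to Proposition~\ref{obstruct}(3). If it is negative, then $a_\sigma\ge1$ by \eqref{e6}, contrary to Proposition~\ref{obstruct}(1). So it is zero. Thus $\lambda(\sigma)=m-b$, and $a_\sigma\ge1$ by \eqref{e6}. By Proposition~\ref{obstruct}(2), the ring $S$ lies on the closed fiber of $W'$. Its localization $S^\gamma_\sigma$ therefore lies on $M$.
\end{proof}

The last sentence of Lemma~\ref{three} shows that rings obtained from different points $\sigma$ are different. Hence no valuation dominates two of them. In terms of Discussion~\ref{rays}, the corresponding segments in the $(p,q)$-plane cannot cross.

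\begin{theorem}\label{withE}
Assume Setting~\ref{set2}. If $E\in M$, then $\SE(M)=\Rees I$.
\end{theorem}

\begin{proof}
For $1-2n\le\ell\le n$, apply Lemma~\ref{three} with $m=b+\ell$. We prove by induction on $\ell$ that the resulting point $\sigma=(p,q)$ has $\lambda(\sigma)=\ell$, and that $(\gamma)$ holds if $\ell<n$.

We have $m\ge n+2$, while $p\le n+1$ on $\Lambda$. So $(y)$ does not hold. If $(\gamma)$ holds, there is nothing to prove. Suppose that $(x)$ holds, so that $q=2n-\ell\ge n$. If $\sigma$ is in the first row of the table, then $\sigma=(n,n)$ and $\ell=n$, as asserted.

Otherwise $\sigma=(j+\varepsilon,2j+\varepsilon)$ with $1\le j\le n$ and $\varepsilon\in\{0,1\}$. The point $\rho:=\sigma-(1,2)$ lies in $\Lambda$, with $a_\rho\ge n-1\ge2$ and $b_\rho\ge4$. Moreover
$$\lambda(\rho)=\varepsilon-2j+2=\ell-2n+2\varepsilon+2 .$$
Since $n\ge3$, this gives $2-2n\le\lambda(\rho)<\ell$. By induction and the injectivity of $\lambda$, we have $S^\gamma_\rho\in M$. But
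$$\rho+\bigl(\tfrac32,2\bigr)=\sigma+\bigl(\tfrac12,0\bigr),$$
so by Discussion~\ref{rays} one valuation dominates both $S^\gamma_\rho$ and $S^x_\sigma$. This contradiction completes the induction.

Thus $\Lambda_M$ contains every point of $\Lambda$ except possibly $(n,2n)$. Now apply Lemma~\ref{three} with $m=n$. Case $(x)$ would require $q=4n+1$, and case $(\gamma)$ would require $\lambda(\sigma)=-2n-1$. So $(y)$ holds, and $\sigma$ is one of $(n,n)$, $(n,2n-1)$ and $(n,2n)$.

For $\rho:=(n-1,2n-2)$ we have shown that $S^\gamma_\rho\in M$. This ring is dominated by the monomial valuation at the point $\rho+(1,\frac43)=(n,2n-\frac23)$. If $\sigma$ were $(n,n)$ or $(n,2n-1)$, the same valuation would dominate $S^y_\sigma$. Hence $\sigma=(n,2n)$, and $\Lambda_M=\Lambda$.
\end{proof}

\begin{theorem}\label{withoutE}
Assume Setting~\ref{set2}. If $E\notin M$, then $\SE(M)$ has at most $2n+3$ elements.
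\end{theorem}

\begin{proof}
Let $3\le j\le n-1$, and suppose that both $(j,2j)$ and $(j+1,j+1)$ lie in $\Lambda_M$. Apply Lemma~\ref{locate} to $\tau=(j,j+1)$. Since $\tau\notin\Lambda$, we have $\sigma\ne\tau$. So $S$ is one of $S^x_\sigma$, $S^y_\sigma$ and $R'_\sigma$, and in particular $\dim S\ge2$.

In the first and third cases $V_{(j+1,j+1)}$ dominates $S$. In the second case $V_{(j,2j)}$ dominates $S$. This is impossible, because these valuation rings themselves lie on $M$.

Hence $\Lambda_M$ omits a point from each of $n-3$ disjoint pairs. At most $3n-(n-3)$ exceptional divisors remain.
\end{proof}

Proposition~\ref{exist}(1) and Theorems~\ref{withE} and~\ref{withoutE} prove Theorem~\ref{main}. We now pass to projective varieties.

\begin{discussion}\label{glob}
Let $Y_0$ be an abelian threefold over an algebraically closed field, let $o$ be a closed point, and let $R=\SO_{Y_0,o}$. The prime $\p$ defines an irreducible curve in $Y_0$. By blowing up points that do not lie over $o$, we obtain $Y_1\to Y_0$ on which the strict transform $\Gamma$ of this curve is smooth away from $o$. Now blow up the second symbolic power of the ideal of $\Gamma$, and perform the blowups of Section~\ref{s3} in the fiber over $o$. The result is a smooth projective threefold $X$ whose localization over $R$ is the model of Proposition~\ref{exist}.

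By Weil's extension theorem, a rational map from a smooth variety to an abelian variety is a morphism. So every smooth complete variety birational to $X$ maps to $Y_0$, and its localization is a regular complete model over $R$.
\end{discussion}

\begin{proof}[Proof of Corollary~\ref{global}]
Let $d=3$. Take $n=N+2$, let $X$ be as in Discussion~\ref{glob} for the type $(n,3n+1)$, and put $Y=Y_0$. The varieties $X_i$ localize to regular complete models $M_i$, with
$$\Rees I=\SE(M_0)\supseteq\SE(M_1)\supseteq\cdots\supseteq\SE(M_r)=\emptyset .$$
By Theorem~\ref{main}, at the first strict inclusion at least $n-2=N$ divisors are contracted.

For $d>3$, multiply $X$ and $Y$ by an abelian variety $Z$ of dimension $d-3$, and localize at the generic point of $\{o\}\times Z$. This local ring is regular of dimension $3$ with parameters $u,x,y$. The exceptional divisors of $X\times Z$ over it are those listed in Proposition~\ref{exist}(1), so the same argument applies.
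\end{proof}

\section{A blowup with only three Rees valuations}\label{s5}

In the last two sections we work over $\mathbb C$. A flop of a smooth threefold $X$ replaces a nonempty finite set of rational curves on which $K_X$ has degree zero \cite{K1}. The exceptional divisor $D$ of a smooth blow-down of $X$ is a plane or a $\PP^1$-bundle over a smooth curve. On each curve contracted by the blow-down, $K_X$ has negative degree, equal to that of $2D$ or of $D$ respectively.

\begin{example}\label{ex3}
Let $R$ be the local ring of a closed point on a smooth threefold, and take the type $(1,2)$. Thus
$$\p=(x^2-uy,\ xy-u^4,\ y^2-u^3x)R$$
defines the curve $(u,x,y)=(t^3,t^5,t^7)$. Let $X$ be the model of Proposition~\ref{exist}(2), obtained from $W$ by blowing up $Q$ and $P$ once each. Let $D_1$ and $D_2$ be the surfaces over $Q$ and $P$. They are disjoint, and their local rings are $V_{(1,1)}$ and $V_{(1,2)}$. We also write $E$ for the prime divisor with local ring $E$. The closed fiber of $X$ is the union of $D_1$, $D_2$ and the strict transform $\tilde C\subset E$ of the line $C$.

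Since $du\wedge dx\wedge dy=u^{p+q}\,du\wedge dx'\wedge dy'$ on $R_{(p,q)}$, the relative canonical divisor is
$$K=E+2D_1+3D_2 .$$
The ideal $\p^{(2)}$ is generated by $g$ at $Q$ and by $f_1^2$ at $P$. Hence $\p^{(2)}\SO_X=\SO_X(L)$ with $L=-2E-3D_1-4D_2$, and
\begin{equation}\label{e7}
2K=-L+D_1+2D_2 .
\end{equation}

The divisor $L$ has degree zero on curves in $D_1$ or $D_2$. It has degree $1$ on $\tilde C$, because $\gamma$ is a coordinate on $C$. The ideals of $Q$ and $P$ extend to $\SO_X(-D_1)$ and $\SO_X(-D_2)$. So $-D_i$ is ample on $D_i$, and $D_i\cdot\tilde C=1$ since $C$ is smooth. From \eqref{e7} we obtain
\begin{equation}\label{e8}
\begin{aligned}
K\cdot\tilde C&=1,\\
K\cdot\ell&=\tfrac12D_1\cdot\ell<0&&\text{for each curve }\ell\subset D_1,\\
K\cdot\ell&=D_2\cdot\ell<0&&\text{for each curve }\ell\subset D_2 .
\end{aligned}
\end{equation}
The fiber of $X$ over $\p$ has degree $-1$. So no curve has degree zero, and $X$ admits no flop over $R$.

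Suppose that $X$ admits a smooth blow-down over $R$. Its exceptional divisor is not $D_1$, by the factor $\frac12$ in \eqref{e8}. It is not $D_2$, because $D_2$ is a quadric cone and so is singular. If it were $E$, then the center would be a curve that is finite over $\Spec R/\p$. The curve $\tilde C$ would then be contracted, although $K\cdot\tilde C>0$. So $X$ admits no smooth blow-down.
\end{example}

This proves item~1 of Theorem~\ref{small}. For the corresponding global statement, take the morphism $X\to Y_1$ of Discussion~\ref{glob} for the type $(1,2)$. It has three exceptional divisors. Each step in a sequence of flops and smooth blow-downs starting from $X$ takes place over $Y_0$, because $Y_0$ contains no rational curves. By Example~\ref{ex3} and induction, no step changes the model over $R$. So the sequence never reaches $Y_1$.

\begin{remark}
The three divisors of Example~\ref{ex3} also occur on a model that does factor. Blow up $\m$, then the line $y=0$ in the exceptional plane, and then the strict transform of the curve, which is by now regular. This model is isomorphic to $X$ in codimension one. The long chains in Section~\ref{s4} serve to exclude such modifications as well.
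\end{remark}

\section{A blowup of an $\m$-primary ideal}\label{s6}

The curve of Example~\ref{ex3} lies on the quadric cone $x^2=uy$. To obtain an $\m$-primary ideal, we place a curve with this singularity on an exceptional quadric cone.

\begin{example}\label{ex6}
Let $o$ be a closed point on a smooth complex threefold $Y$. Blow up $o$, with exceptional plane $H_0$. Then blow up a quartic curve $\Delta\subset H_0$ whose only singularity is an ordinary cusp. The new exceptional divisor $H_1$ is a $\PP^1$-bundle over $\Delta$, and $\Delta$ has geometric genus $2$. The resulting threefold has one singular point, with equation
$$s_0s_3=s_1^2-s_2^3+\cdots .$$
Here $s_0$ is a local equation of $H_0$ before $\Delta$ is blown up, and the omitted terms have higher weight in $s_1,s_2$. The fiber $\ell_0$ of $H_1$ over the cusp is the $s_3$-axis.

Blowing up the singular point gives a smooth threefold $Y_1$, whose last exceptional divisor is the cone $H_2=\{s_0s_3=s_1^2\}\subset\PP^3$. We keep the same names for strict transforms. Identify $H_2$ with $\PP(1,1,2)$ by
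$$(s_0,s_1,s_3,s_2)=(\alpha^2,\alpha\beta,\beta^2,w),$$
and let $\Gamma\subset H_2$ be the curve
$$\alpha^7=\beta^3w(w+\beta^2).$$
Away from the vertex, $\Gamma$ is the smooth curve $\alpha^7=w(w+1)$ of genus $3$. It passes through the point $(0:1:0)$, where $\ell_0$ meets $H_2$.

At the vertex, $u_0:=s_0/s_2$, $x_0:=s_1/s_2$ and $y_0:=s_3/s_2$ are regular parameters of $Y_1$. With $\varepsilon:=1+y_0$, the ideal of $\Gamma$ at this point is
$$(x_0^2-u_0y_0,\ \ \varepsilon x_0y_0-u_0^4,\ \ \varepsilon y_0^2-u_0^3x_0).$$
This is the ideal $\p$ of type $(1,2)$ for the parameters $u=\varepsilon u_0$, $x=\varepsilon^2x_0$ and $y=\varepsilon^3y_0$. Let $X\to Y_1$ be the symbolic blowup of $\Gamma$, followed by the two point blowups of Example~\ref{ex3}. Then $X$ is smooth, and $X\to Y$ is the blowup of an ideal primary to the maximal ideal of $o$. Its exceptional divisors are $H_0,H_1,H_2,E,D_1,D_2$.

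We show that $K_X$ has nonzero degree on each rational curve over $o$. For curves contracted in $Y_1$ this is Example~\ref{ex3}. Any other such curve is the strict transform $\tilde\ell$ of a rational curve $\ell\subset Y_1$, and $\ell\ne\Gamma$. There are three cases.
\begin{enumerate}
\item Let $\ell\subset H_0$. The plane $H_0$ is disjoint from $\Gamma$ and has normal bundle $\SO(-5)$. So $K_X\cdot\tilde\ell=2\deg\ell>0$.

\item Let $\ell\subset H_2$. Then $K_{Y_1}\cdot\ell=-\deg\ell$. The second symbolic power of the ideal of $\Gamma$ restricts on $H_2$ to a subsheaf of $\SO_{H_2}(-2\Gamma)$, and $2\Gamma$ is linearly equivalent to seven times a hyperplane section. So $-L\cdot\tilde\ell\ge7\deg\ell$. By \eqref{e7}, we get $K_X\cdot\tilde\ell\ge\frac52\deg\ell>0$.

\item Let $\ell\subset H_1$ with $\ell\not\subset H_2$. Since $\Delta$ is not rational, $\ell$ comes from a fiber of $H_1\to\Delta$. If $\ell\ne\ell_0$, then $K_X\cdot\tilde\ell=-1$. For $\ell_0$ we have $K_{Y_1}\cdot\ell_0=-1+H_2\cdot\ell_0=0$. Since $\ell_0$ meets $\Gamma$, it follows that $K_X\cdot\tilde\ell_0>0$.
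\end{enumerate}
Hence $X$ admits no flop over $Y$.

It remains to exclude a smooth blow-down of each of the six divisors. By cases~1 and~2, the surfaces $H_0$ and $H_2$ are not covered by rational curves of negative degree. The surfaces $H_1$ and $E$ are birationally ruled over curves of positive genus. If one of them could be blown down, it would be a $\PP^1$-bundle over such a curve, and all its rational curves would be fibers of degree $-1$. But $H_1$ contains $\tilde\ell_0$ and $E$ contains $\tilde C$, both of positive degree. Finally, $D_1$ and $D_2$ are excluded as in Example~\ref{ex3}.
\end{example}

This proves item~2 of Theorem~\ref{small}. If we take $Y$ to be an abelian threefold, then every flop or smooth blow-down of $X$ takes place over $Y$. So $X\to Y$ is not a composite of such maps, and the proof of Theorem~\ref{small} is complete.

The ideals in Theorem~\ref{main} have height two, while Example~\ref{ex6} excludes only flops and smooth blow-downs. We do not know whether the two conclusions can be combined.

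\begin{question}
Let $(R,\m)$ be a regular local ring of dimension $3$ and let $N\ge2$. Does there exist an $\m$-primary ideal $I$ with regular blowup such that each regular complete model $M$ with $\SE(M)\subsetneq\Rees I$ omits at least $N$ elements of $\Rees I$?
\end{question}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, Torification and factorization of birational maps, J. Amer. Math. Soc. {\bf 15} (2002), 531--572.

\bibitem[C]{C} H.-K. Chen, Minimal resolutions of threefolds, arXiv:2304.08760.

\bibitem[CH]{CH} J. A. Chen and C. D. Hacon, Factoring 3-fold flips and divisorial contractions to curves, J. Reine Angew. Math. {\bf 657} (2011), 173--197.

\bibitem[Da]{Da} V. I. Danilov, Decomposition of some birational morphisms, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 44} (1980), 465--477.

\bibitem[Du]{Du} T. Ducat, Divisorial extractions from singular curves in smooth 3-folds, I, arXiv:1403.7614.

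\bibitem[HKT]{HKT} W. Heinzer, Y. Kim and M. Toeniskoetter, Blowing up finitely supported complete ideals in a regular local ring, arXiv:1602.03588.

\bibitem[H]{H} C. Huneke, Hilbert functions and symbolic powers, Michigan Math. J. {\bf 34} (1987), 293--318.

\bibitem[K1]{K1} J. Koll\'ar, Flops, Nagoya Math. J. {\bf 113} (1989), 15--36.

\bibitem[K2]{K2} J. Koll\'ar, Exercises in the birational geometry of algebraic varieties, arXiv:0809.2579.

\bibitem[M]{M} H. Matsumura, {\em Commutative Ring Theory}, Cambridge Univ. Press, Cambridge, 1986.

\bibitem[PR]{PR} Yu. Prokhorov and M. Reid, On $\mathbb Q$-Fano threefolds of Fano index 2, arXiv:1203.0852.

\bibitem[Sa]{Sa} J. Sally, Regular overrings of regular local rings, Trans. Amer. Math. Soc. {\bf 171} (1972), 291--300.

\bibitem[Sh]{Sh} D. Shannon, Monoidal transforms of regular local rings, Amer. J. Math. {\bf 95} (1973), 294--320.

\bibitem[X]{X} L. Xie, Decompositions of birational toric morphism between threefolds, arXiv:2610.36802.

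\bibitem[ZS]{ZS} O. Zariski and P. Samuel, {\em Commutative Algebra, Vol. 2}, D. Van Nostrand, New York, 1960.

\end{thebibliography}

\end{document}
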